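\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fR}{\mathbb{R}}
\newcommand{\gl}{\mathbf{gl}}
\newcommand{\Gl}{\mathbf{GL}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Orbit Splitting and Normal Forms in Eigenspaces of
(Anti)-Automorphisms of Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Hoveijn, Lamb and Roberts classified the real linear maps in an eigenspace
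of an (anti)-automorphism of order two. From their list they deduced that,
in the indecomposable case, a similarity class splits into at most two
structure preserving orbits. We prove both theorems in the opposite order.
Orbit splitting follows from one matrix square root. Together with one trace
computation it gives the normal forms for all eight types at once. We also
count the orbits in the decomposable case, where the bound two fails.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Let $V=\fR^m$, let $\gamma$ be an (anti)-automorphism of order two of the
matrix algebra $\gl(V)$, and let $\gl_\mu(V)$ be its eigenspace for
$\mu=\pm1$. The group $\G$ of structure preserving transformations acts on
$\gl_\mu(V)$ by conjugation. We consider two questions:
\begin{itemize}\itemsep 0pt
\item[i)] Into how many $\G$-orbits does a similarity class split?
\item[ii)] What is a normal form for each of these orbits?
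\end{itemize}
They are the subjects of the Orbit Splitting Theorem and the Normal Form
Theorem of Hoveijn, Lamb \& Roberts \cite{hlr}. We prove both, using only
standard facts about a single matrix without additional structure.

\subsection*{Setting and Motivation}
The map $\gamma$ is given by a \emph{structure map} $s$, either as
$\gamma(A)=s^{-1}As$ or as $\gamma(A)=s^{-1}A^*s$. For $L\in\gl_\mu(V)$, the
pair $(L,s)$ is \emph{indecomposable} if no change of coordinates splits $L$
and $s$ simultaneously into two diagonal blocks.

\begin{example}
The system $\dot x=Lx$ is reversible under an involution $s$ when
$s^{-1}Ls=-L$, and then $\G$ is the centralizer of $s$. It is Hamiltonian
for a symplectic form $\inprod{x}{sy}$ when $s^{-1}L^*s=-L$, and then $\G$
is the symplectic group.\hfill$\rhd$
\end{example}

\begin{example}\label{ex:three}
The Orbit Splitting Theorem is printed in \cite{hlr} without the
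indecomposability hypothesis of the Intersection Lemma from which it is
deduced. That hypothesis is necessary. Take $s=\diag(1,1,-1)$,
$\gamma(A)=s^{-1}As$ and $\mu=1$. The maps $\diag(2,3,1)$, $\diag(1,3,2)$
and $\diag(1,2,3)$ are similar. They lie in three different $\G$-orbits,
because $\G$ preserves the line $\Ker(s+I)$.\hfill$\rhd$
\end{example}

The classification goes back to Williamson \cite{wil} in the Hamiltonian
case. The proof in \cite{hlr} follows Burgoyne \& Cushman \cite{bc}. It
reduces to a semi-simple map, corrects an invariant complement step by step,
and then treats the semi-simple maps case by case. Orbit splitting is read
off at the end. For anti-automorphisms there is also the general theory of
Quebbemann, Scharlau \& Schulte \cite{qss} and Sergeichuk \cite{ser}, which
Caalim et al.\ \cite{cfst} use to treat these four types uniformly. That
route passes through quiver representations, their endomorphism rings modulo
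the radical, and Hermitian forms over the residue fields.

Two earlier arguments are closest to ours. The first is the classical use of
a polynomial square root to turn an equivalence of complex matrices into a
congruence, see Gantmacher \cite{gan}. Its real version for forms, with a
sign coming from the negative eigenvalues, is in Belitskii \& Sergeichuk
\cite[Section 2]{bs}. Our Lemma \ref{lem:sign} is this argument, written so
that it covers automorphisms too. The second is the alternative that an
indecomposable object with a form either stays indecomposable without the
form or is the sum of an indecomposable and its dual. See \cite{qss,ser},
Derksen \& Weyman \cite[Proposition 2.7]{dw} and Shmelkin
\cite[Lemma 4.5]{shm}. Shmelkin's direct proof uses a local endomorphism
ring to show that a summand and its dual partner are independent, and then
that the form is nondegenerate on their sum. In Lemma \ref{lem:two} these
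steps are replaced by the remark that a sum of two nonzero projections has
positive trace.

Thus the simplification lies in proving orbit splitting first and in the
trace argument. After these two steps it is enough to write down one
structure map for each Jordan form that occurs. We need no iterative
normalization, no parity argument for multiplicities, no structure theory of
rings or Hermitian forms, and no separate proofs for the eight types.

\subsection*{Main Results}
The precise statements are Theorems \ref{the:split} and \ref{the:nfs}.

\medskip\noindent\textbf{Orbit Splitting Theorem}\\
\emph{If $(L,s)$ is indecomposable, the maps in $\gl_\mu(V)$ similar to $L$
form at most two $\G$-orbits.}

\medskip\noindent\textbf{Normal Form Theorem}\\
\emph{An indecomposable pair is determined by the height of its nilpotent
part and by a semi-simple pair from Table \ref{tab:nfs}.}

\medskip
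The other two main results of \cite{hlr}, the Reduction Lemma and the
Unfolding Lemma, are proved along the way for $\gamma$ of order two. Theorem
\ref{the:count} gives the exact number of orbits without assuming
indecomposability. We do not revisit the worked examples of unfoldings in
\cite{hlr}, or the extension sketched there to several (anti)-automorphisms.

\subsection*{Organization}
Section \ref{sec:glv} lists the facts we take for granted. Orbit splitting
and the reduction to semi-simple maps are proved in Section \ref{sec:eig}.
Section \ref{sec:nfs} contains the normal forms and unfoldings, and Section
\ref{sec:gens} deals with decomposable pairs.

\section{Normal Forms and Matrix Functions in $\gl(V)$}\label{sec:glv}
All matrices are real, $A^*$ is the transpose, $I$ is an identity matrix, and
\[
R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
T=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
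J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]

\subsection{Normal Forms}
For $\alpha\in\fR$ and $\beta\ge0$ let $\Lambda=\Lambda(\alpha,\beta)$ be
the $1\times1$ matrix $\alpha$ if $\beta=0$, and $\alpha I+\beta J$ if
$\beta>0$. Let $N_n$ be the shift
$f_0\mapsto f_1\mapsto\dots\mapsto f_{n-1}\mapsto0$ on the standard basis of
$\fR^n$. A \emph{Jordan block of height $n$} is a matrix
$I_n\otimes\Lambda+N_n\otimes I$.

Every matrix $L$ is similar to a direct sum of Jordan blocks, unique up to
order, and $L^*$ is similar to $L$. There is a unique Jordan-Chevalley
decomposition $L=S+N$ into commuting semi-simple and nilpotent parts.

\subsection{Spectral Projections and Square Roots}
For $\Omega\subset\fR$ let $P_\Omega(u)$ be the projection onto the sum of
the generalized eigenspaces of $u$ with eigenvalues in $\Omega$, along the
remaining ones. It is a real polynomial in $u$, and its formation commutes
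with conjugation and transposition. If $u$ is invertible and
$\Omega=(-\infty,0)$, then $P_\Omega(u^{-1})=P_\Omega(u)$.

If $u$ has no eigenvalue in $(-\infty,0]$, it has a unique square root
$\sqrt u$ whose eigenvalues have positive real part. This root is real and
is a polynomial in $u$, see Higham \cite[Theorem 1.29]{hig}. By uniqueness,
its formation commutes with conjugation, transposition and inversion.

\section{Orbits in an Eigenspace of an (Anti)-Automorphism}\label{sec:eig}

\subsection{(Anti)-Automorphisms}
To treat automorphisms ($\sigma=1$) and anti-automorphisms ($\sigma=-1$)
together, put
\[
A'=A,\quad g^\dagger=g^{-1}\quad(\sigma=1),\qquad\qquad
A'=A^*,\quad g^\dagger=g^*\quad(\sigma=-1).
\]
In both cases $(gh)^\dagger=h^\dagger g^\dagger$. Since automorphisms of a
matrix algebra are inner, $\gamma$ has the form $\gamma_s(A)=s^{-1}A's$. The
condition $\gamma^2=\mathrm{id}$ says that $s^\dagger$ is a scalar multiple
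of $s$. After scaling $s$, this scalar is $\eps=\pm1$.

\begin{definition}
A \emph{pair} of type $(\sigma,\eps,\mu)\in\{\pm1\}^3$ consists of a matrix
$L$ and an invertible matrix $s$ such that
\begin{equation}\label{eq:pair}
s^\dagger=\eps s,\qquad L's=\mu sL.
\end{equation}
We then say that $L$ \emph{admits} the structure map $s$. \emph{Equivalence}
of pairs is given by
\[
(L,s)\cong(g^{-1}Lg,\;g^\dagger sg),\qquad g\in\Gl(V).
\]
A pair on $V\ne0$ is \emph{indecomposable} if it is not equivalent to a
direct sum $(L_1\oplus L_2,s_1\oplus s_2)$ of two smaller pairs.
\end{definition}

Equivalence is a change of coordinates in which $s$ is regarded as a linear
map if $\sigma=1$ and as the bilinear form $\inprod{x}{sy}$ if $\sigma=-1$.
It respects $\gamma$, because
$\gamma_{g^\dagger sg}(g^{-1}Ag)=g^{-1}\gamma_s(A)g$. The structure
preserving group is $\G=\{g\mid g^\dagger sg=s\}$. So $L,M\in\gl_\mu(V)$ lie
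in the same $\G$-orbit exactly when $(L,s)\cong(M,s)$. (For $\sigma=-1$ the
group is defined in \cite{hlr} by $gsg^*=s$. This is the same condition
under the normalization $s^2=\pm I$ used there.)

\begin{lemma}\label{lem:proj}
Let $(L,s)$ be indecomposable. If a projection $P$ commutes with $L$ and
$\gamma_s(P)=P$, then $P=0$ or $P=I$.
\end{lemma}
\begin{proof}
Choose coordinates in which $P=I\oplus0$. Then $P'=P$, so $P$ commutes with
$s$ as well as with $L$, and both are block diagonal.
\end{proof}

\subsection{Orbit Splitting}
We keep $L$ fixed and compare the structure maps that it admits.

\begin{lemma}[Sign Lemma]\label{lem:sign}
Let $(L,s)$ be indecomposable and let $(M,t)$ be a pair of the same type
with $M$ similar to $L$. Then $(M,t)\cong(L,s)$ or $(M,t)\cong(L,-s)$. In
particular $(M,t)$ is indecomposable.
\end{lemma}
\begin{proof}
After a change of coordinates in $(M,t)$ we have $M=L$. Put $u=s^{-1}t$. By
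\eqref{eq:pair}, $u$ commutes with $L$ and
$u^\dagger s=t^\dagger(s^\dagger)^{-1}s=t$, that is,
\begin{equation}\label{eq:u}
s^{-1}u^\dagger s=u.
\end{equation}
Let $P=P_{(-\infty,0)}(u)$. Since $P_{(-\infty,0)}(u^\dagger)=P'$, equation
\eqref{eq:u} gives $\gamma_s(P)=P$. By Lemma \ref{lem:proj}, either all
eigenvalues of $u$ are negative real numbers or none is. Replacing $t$ by
$-t$ if necessary, we may assume that none is. Then $v=\sqrt u$ exists and
commutes with $L$. Taking square roots in \eqref{eq:u} gives
$s^{-1}v^\dagger s=v$. Hence $v^{-1}Lv=L$ and $v^\dagger sv=sv^2=t$.
\end{proof}

\begin{theorem}[Orbit Splitting Theorem]\label{the:split}
If $(L,s)$ is indecomposable, then the intersection of $\gl_\mu(V)$ with the
$\Gl(V)$-orbit of $L$ is a union of at most two $\G$-orbits.
\end{theorem}
\begin{proof}
Each $M$ in the intersection has $(M,s)\cong(L,\pm s)$ by Lemma
\ref{lem:sign}. Two maps with the same sign lie in the same $\G$-orbit.
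\end{proof}

\begin{remark}
The relation $(M,s)\cong(L,\pm s)$ says that $M=g^{-1}Lg$ with
$g^\dagger sg=\pm s$. Such a $g$ preserves $\gamma$, so this also proves the
Intersection Lemma of \cite{hlr}.\hfill$\rhd$
\end{remark}

\subsection{Indecomposable Pairs}
For every square matrix $B$ the \emph{double}
\[
D(B)=\left(\begin{pmatrix}B&0\\0&\mu B'\end{pmatrix},\;
\begin{pmatrix}0&\eps I\\I&0\end{pmatrix}\right)
\]
satisfies \eqref{eq:pair}. The transformation $g=I\oplus(-I)$ fixes its
first member and changes the sign of its second.

\begin{lemma}[Two Block Lemma]\label{lem:two}
Up to equivalence, the indecomposable pairs of a given type are exactly
\begin{itemize}\itemsep 0pt
\item[a)] the pairs $(B,s)$ in which $B$ is a Jordan block;
\item[b)] the doubles $D(B)$ of Jordan blocks that admit no structure map of
that type.
\end{itemize}
\end{lemma}
\begin{proof}
Pairs of kind a) are clearly indecomposable. Let $(L,s)$ be indecomposable
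with at least two Jordan blocks. Choose coordinates in which $L=B\oplus C$,
where $B$ is a Jordan block of smallest size, and let $e=I\oplus0$. Thus
$2\dim eV\le\dim V$. Consider
\[
a=e+\gamma_s(e)=e+s^{-1}es.
\]
Applying $\gamma_s$ to $eL=Le$ shows that $a$ commutes with $L$, and
$\gamma_s(a)=a$. The polynomial $P_{\{0\}}(a)$ in $a$ has the same two
properties. So by Lemma \ref{lem:proj}, $a$ is nilpotent or invertible. As
$\trace a=2\dim eV>0$, it is invertible. Therefore $V=eV+s^{-1}eV$, and the
sum is direct by the dimension bound. Since $Ls^{-1}=s^{-1}(\mu L')$, it
follows that $L$ is similar to $B\oplus\mu B'$. Lemma \ref{lem:sign} now
gives $(L,s)\cong D(B)$, the sign of a double being immaterial.

It remains to see that $D(B)$ decomposes exactly when $B$ admits a structure
map; compare \cite[Proposition 4.6]{shm}. If it decomposes, the first member
of one summand is similar to $B$, so $B$ admits one. Conversely, if $(B,t)$
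is a pair then $\mu B'$ is similar to $B$. Since $(B\oplus B,t\oplus t)$ is
decomposable, Lemma \ref{lem:sign} shows that $D(B)$ cannot be
indecomposable.
\end{proof}

\subsection{Reduction}
By Lemma \ref{lem:two}, all Jordan blocks of an indecomposable pair have the
same height. Let $(L,s)$ be any pair whose blocks all have height $n$, so
that $\Ker N^{n-1}=NV$. Uniqueness of the Jordan-Chevalley decomposition
gives $S's=\mu sS$ and $N's=\mu sN$. We define the \emph{reduced pair}
$(\bar S,t)$ of \cite{bc,hlr} on the quotient $Y=V/NV$, which avoids
choosing a complement. The map $\bar S$ is induced by $S$. If $\sigma=1$,
then $t$ is induced by $s$. If $\sigma=-1$, then $t$ is the matrix of the
form induced by
\[
\tau(x,y)=\inprod{x}{sN^{n-1}y}.
\]
This form has kernel $NV$ and satisfies $\tau(y,x)=\eps\mu^{n-1}\tau(x,y)$
and $\tau(Sx,y)=\mu\tau(x,Sy)$. So the reduced pair has type
$(\sigma,\eps\delta_n,\mu)$, where
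\[
\delta_n=1\quad(\sigma=1),\qquad\qquad\delta_n=\mu^{n-1}\quad(\sigma=-1).
\]

In the other direction, define a matrix $d_n$ by
\[
d_nf_j=\mu^jf_j\quad(\sigma=1),\qquad\qquad
d_nf_{n-1-j}=\mu^jf_j\quad(\sigma=-1).
\]
Then $d_n^\dagger=\delta_nd_n$ and $N_n'd_n=\mu d_nN_n$. So a semi-simple
pair $(\bar S,t)$ of type $(\sigma,\eps\delta_n,\mu)$ on $Y$ gives a pair
\[
E_n(\bar S,t)=(I_n\otimes\bar S+N_n\otimes I,\;d_n\otimes t)
\]
of type $(\sigma,\eps,\mu)$ on $\fR^n\otimes Y$. Evaluating on
$f_0\otimes Y$ shows that its reduced pair is $(\bar S,t)$. Both reduction
and $E_n$ respect equivalence, direct sums, and a change of sign of the
structure map.

\begin{lemma}[Reduction Lemma]\label{lem:reduc}
Reduction and $E_n$ are mutually inverse bijections between the equivalence
classes of indecomposable pairs of height $n$ and type $(\sigma,\eps,\mu)$
and those of indecomposable semi-simple pairs of type
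$(\sigma,\eps\delta_n,\mu)$.
\end{lemma}
\begin{proof}
Let $(L,s)$ be indecomposable with reduced pair $(\bar S,t)$. The first
member of $E_n(\bar S,t)$ has the same Jordan blocks as $L$, so
$(L,s)\cong E_n(\bar S,\eta t)$ for some $\eta=\pm1$ by Lemma
\ref{lem:sign}. Reducing both sides gives $(\bar S,t)\cong(\bar S,\eta t)$.
Hence $(L,s)\cong E_n(\bar S,t)$. Since both operations respect direct sums
and take nonzero spaces to nonzero spaces, a semi-simple pair is
indecomposable exactly when its image under $E_n$ is.
\end{proof}

\begin{remark}
In the model $E_n$ the space $W=f_0\otimes Y$ is $S$-invariant and
$V=W\oplus NW\oplus\dots\oplus N^{n-1}W$. For $\sigma=-1$ the matrix
$d_n\otimes t$ is block anti-diagonal. This is the standard form reached by
iteration in \cite[Appendix A]{hlr}.\hfill$\rhd$
\end{remark}

\section{Normal Forms and Unfoldings}\label{sec:nfs}

\subsection{Normal Forms}
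\begin{theorem}[Normal Form Theorem]\label{the:nfs}
The indecomposable pairs of type $(\sigma,\eps,\mu)$ are, up to equivalence,
exactly the pairs $E_n(\bar S,t)$ with $n\ge1$ and with $(\bar S,t)$ in the
row $(\sigma,\eps\delta_n,\mu)$ of Table \ref{tab:nfs}. No two of these are
equivalent.
\end{theorem}

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|l|}\hline
\text{type}&(\sigma,\eps,\mu)&\text{single blocks }(\beta>0)&
\text{doubles }D(\Lambda(\alpha,\beta))\\\hline
1&(+,+,+)&(\alpha,\pm1),\ (\alpha I+\beta J,\pm I)&\text{none}\\
2&(+,+,-)&(0,\pm1),\ (\beta J,R)&\alpha>0\\
3&(+,-,+)&(\alpha I+\beta J,\pm J)&\beta=0\\
4&(+,-,-)&\text{none}&\alpha\ge0\\\hline
5&(-,+,+)&(\alpha,\pm1),\ (\alpha I+\beta J,R)&\text{none}\\
6&(-,+,-)&(0,\pm1),\ (\beta J,\pm I)&\alpha>0\\
7&(-,-,+)&\text{none}&\text{all}\\
8&(-,-,-)&(\beta J,\pm J)&\alpha>0\text{ or }\alpha=\beta=0\\\hline
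\end{array}
\]
\caption{\textit{Indecomposable semi-simple pairs. In the last column
$\alpha\in\fR$ and $\beta\ge0$ are subject only to the condition shown.
Writing out the doubles gives the matrices of Tables 2 and 3 of \cite{hlr},
with the same numbering of types.}}\label{tab:nfs}
\end{table}

\begin{proof}
By Lemmas \ref{lem:reduc} and \ref{lem:two} we need only decide which
$\Lambda=\Lambda(\alpha,\beta)$ admit a structure map $t$ of a given type
$(\sigma,\eps,\mu)$. By Lemma \ref{lem:sign} it is then enough to find one
such $t$ and to decide whether $(\Lambda,t)\cong(\Lambda,-t)$.

Taking traces in $t^{-1}\Lambda't=\mu\Lambda$ shows that $\alpha=\mu\alpha$
is necessary. Assume this. Then the equation $\Lambda't=\mu t\Lambda$ is
automatic if $\beta=0$. If $\beta>0$ it reads $Jt=\sigma\mu\,tJ$, because
$J'=\sigma J$.
\begin{enumerate}\itemsep 0pt
\item If $\beta=0$, then $t$ is a scalar. This forces $\eps=1$, and $t=1$
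will do.
\item If $\beta>0$ and $\sigma\mu=1$, take $t=I$ for $\eps=1$ and $t=J$ for
$\eps=-1$.
\item If $\beta>0$ and $\sigma\mu=-1$, then $t=aR+bT$. So $t^*=t$ and
$t^2=(a^2+b^2)I$. This forces $\eps=1$, and $t=R$ will do.
\end{enumerate}
An invertible $g$ commuting with $\Lambda$ is a scalar if $\beta=0$ and has
the form $aI+bJ$ if $\beta>0$. In cases 1 and 2, $g^\dagger tg$ is therefore
a positive multiple of $t$, and the two signs are inequivalent. In case 3
they are equivalent, since $J^\dagger RJ=-R$. This gives the single blocks.

Every other $\Lambda$ contributes its double. By Lemma \ref{lem:sign} the
doubles for $\alpha$ and $\mu\alpha$ are equivalent, so we take $\alpha\ge0$
when $\mu=-1$. This gives the last column. Apart from the signs just
discussed, different entries of a row have different eigenvalues.
\end{proof}

\subsection{Unfoldings}
For completeness we add the Unfolding Lemma, by the projection argument of
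\cite{hlr}. All structure maps in Theorem \ref{the:nfs} are orthogonal, so
any pair has coordinates in which $s$ is orthogonal. We use such coordinates
and the inner product $\trace(A^*B)$ on $\gl(V)$.

\begin{lemma}[Unfolding Lemma]
The normal space in $\gl_\mu(V)$ to the $\G$-orbit of $L$ is
$\{X\in\gl_\mu(V)\mid[X^*,L]=0\}$. That is, the centralizer unfolding of $L$
in $\gl_\mu(V)$ is the restriction of its centralizer unfolding
$\{L+X\mid[X^*,L]=0\}$ in $\gl(V)$.
\end{lemma}
\begin{proof}
The orthogonal projection onto $\gl_\nu(V)$ is
$\Pi_\nu=\frac12(\mathrm{id}+\nu\gamma)$. From
$\gamma([U,L])=\sigma\mu[\gamma(U),L]$ we get
$\Pi_\mu[U,L]=[\Pi_\sigma U,L]$. The Lie algebra of $\G$ is $\gl_\sigma(V)$.
So $X\in\gl_\mu(V)$ is normal to the $\G$-orbit if and only if it is
orthogonal to $[U,L]$ for all $U\in\gl(V)$, which means $[X^*,L]=0$.
\end{proof}

\section{Generalizations}\label{sec:gens}
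We finish with the form that orbit splitting takes for an arbitrary pair.
Let $\sig s$ be the trace of $s$ if $\sigma=1$. If $\sigma=-1$, let it be
the number of positive minus the number of negative eigenvalues of $s+s^*$.
For given size, $\sigma$ and $\eps$, this number determines $s$ up to
$s\mapsto g^\dagger sg$, by the usual normal forms of involutions, complex
structures, symmetric forms and symplectic forms.

Call a Jordan block $B$ \emph{signed} if it occurs in Theorem \ref{the:nfs}
with two structure maps $\pm s_B$. We take $s_B=d_n\otimes t_0$ with
$t_0\in\{1,I,J\}$.

\begin{theorem}[Orbit Counting Theorem]\label{the:count}
Let $(L,s)$ be any pair. Let $B_1,\dots,B_r$ be the distinct signed Jordan
blocks of $L$, with multiplicities $m_1,\dots,m_r$. Then the $\G$-orbits of
maps in $\gl_\mu(V)$ similar to $L$ correspond bijectively to the integer
vectors $(k_1,\dots,k_r)$ with
\[
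0\le k_i\le m_i,\qquad\sum_{i=1}^r(2k_i-m_i)\sig s_{B_i}=\sig s.
\]
\end{theorem}
\begin{proof}
The orbits correspond to the equivalence classes of pairs $(L,\tilde s)$
with $\sig\tilde s=\sig s$. Write a pair $(L,\tilde s)$ as a direct sum of
normal forms. Each Jordan block occurs in only one normal form up to sign,
so $L$ determines the summands up to sign. The class of the pair is thus
determined by the numbers $k_i$ of summands $(B_i,+s_{B_i})$, and all values
$0\le k_i\le m_i$ give pairs. A summand without a sign is equivalent to its
negative and contributes zero to $\sig\tilde s$. So the displayed sum equals
$\sig\tilde s$.

It remains to show that the $k_i$ are invariants. Let $B_i$ have height $n$
and diagonal block $\Lambda(\alpha,\beta)$, and put $K_j=\Ker N^j$. The
formulas defining the reduced pair also make sense on
$K_n/(K_{n-1}+NK_{n+1})$. This quotient is zero for a summand of height
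other than $n$, and is the space $Y$ for a summand of height $n$. Take its
part with eigenvalues $\alpha\pm i\beta$. We obtain, without any choices, a
pair $(\bar S,t)$ which is the sum of $k_i$ copies of $(\Lambda,t_0)$ and
$m_i-k_i$ copies of $(\Lambda,-t_0)$. If $t_0$ is $1$ or $I$, then $\sig t$
determines $k_i$. If $t_0=J$, use instead $t(\alpha I-\bar S)/\beta$, which
transforms in the same way as $t$ and equals $\pm I$ on $(\Lambda,\pm J)$.
\end{proof}

\begin{example}
In Example \ref{ex:three} the condition is $k_1+k_2+k_3=2$ with
$k_i\in\{0,1\}$, so there are exactly three orbits. For an indecomposable
pair there are two orbits if $L$ is similar to a signed block and
$\sig s=0$, and there is one orbit otherwise.\hfill$\rhd$
\end{example}

\end{document}
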